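\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newenvironment{announce}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFrep}{\mathrm{ZF}{-}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Add}{Add}

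\title{Taking More Away from Reinhardt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent By results of Matthews and Hayut, ZFC without Power Set, formulated with Collection and the Well-Ordering Principle, rules out non-trivial cofinal elementary embeddings $j:V\to V$. We show that Well-Ordering can be weakened to choice for well-ordered families and that, alternatively, Collection can be dropped. In the first case choice already fails at length $\lambda^+$, where $\lambda$ is the supremum of the critical sequence, and relative to $\mathrm I_0$ this length is optimal. We also answer a question of Matthews on definable embeddings.
\end{abstract}

\section{Introduction}

The strongest large cardinal axioms ask for an elementary embedding of the universe into a class which closely resembles it. Kunen \cite{kun} showed that in ZFC this class cannot be the universe itself. His theorem depends on Power Set: the axiom $\mathrm I_1$ yields a non-trivial elementary embedding of some $H_{\lambda^+}$ into itself, and this structure satisfies all of the other axioms \cite{mat}. Matthews found that the inconsistency returns if $j:V\to V$ is required to be \emph{cofinal}, meaning that every set belongs to $j(x)$ for some $x$. This paper is about which of the remaining axioms are responsible.

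In the absence of Power Set, Collection is stronger than Replacement (see \cite{ghj}). By a result of Szczepaniak (see \cite{zar}), the Well-Ordering Principle is also stronger than the existence of choice functions. We therefore distinguish the following theories.

\begin{defn}
$\ZFrep$ consists of Extensionality, Empty Set, Pairing, Union, Infinity and the schemes of Foundation, Separation and Replacement. Adding the Collection Scheme gives $\ZF^-$. Adding also $\WO$, the assertion that every set can be well-ordered, gives $\ZFC^-$. A subscript $j$ means that a predicate for $j$ may occur in the schemes.

$\AC$ says that every set of non-empty sets has a choice function. For an ordinal $\delta$, $\AC_\delta$ says this of families indexed by $\delta$, and $\AC_{\WO}$ says that $\AC_\delta$ holds for all $\delta$.
\end{defn}

Matthews \cite[Theorem 5.4]{mat} proved that a model of $\ZFC^-_j$ in which $V_{\crit(j)}$ is a set cannot have $j$ non-trivial, cofinal and $\Sigma_0$-elementary. Hayut removed the hypothesis on $V_{\crit(j)}$; his proof appears in \cite[\S2.1]{jeon}. In the other direction, Jeon \cite{jeon} showed from $\mathrm I_0$ that such an embedding is consistent with $\ZF^-_j$.

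Let $\lambda$ be the supremum of the critical sequence. The proofs of Matthews and Hayut both use $\WO$ to conclude that either $\lambda^+$ exists or every set has size at most $\lambda$, and both use Collection to split a stationary set in the first case. Without $\WO$ this dichotomy is lost. Our main step is to show, with no choice at all, that cofinality itself produces $\lambda^+$ and many more cardinals.

\begin{announce}{Theorem \ref{cardinals}}
Suppose that $V\models\ZF^-_j$ and $j:V\to V$ is non-trivial, cofinal and $\Sigma_0$-elementary. Then $j$ moves a cardinal above $\lambda$, and $\lambda^{+\xi}$ exists for every $\xi\le\lambda$.
\end{announce}

This leads to our main result, which strengthens the theorems of Matthews and Hayut.

\begin{announce}{Theorem \ref{main}}
There is no non-trivial, cofinal, $\Sigma_0$-elementary $j:V\to V$ with $V\models\ZF^-_j+\AC_{\WO}$. More precisely, over $\ZF^-_j$ any such embedding refutes $\AC_{\lambda^+}$.
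\end{announce}

The length $\lambda^+$ is the best possible, since Jeon's model satisfies $\AC_\xi$ for all $\xi<\lambda^+$. We check this in Section \ref{models}, where we also show that $\mathcal P(\omega)$ can be a proper class in the presence of a cofinal embedding.

Our second strengthening keeps $\WO$ and gives up Collection. It has a different proof, which needs Replacement only to obtain the critical sequence and to enumerate well-ordered sets by ordinals.

\begin{announce}{Corollary \ref{nocollection}}
There is no non-trivial, cofinal, $\Sigma_0$-elementary $j:V\to V$ with $V\models(\ZFrep)_j+\WO$. This remains true if $\WO$ is weakened to the assertion that every set is the union of an ordinal-indexed sequence of well-orderable sets.
\end{announce}

We do not know whether Collection can be dropped and $\WO$ weakened to $\AC$ at the same time. For definable embeddings neither Collection nor choice is needed, which answers \cite[Question 3.5(2)]{mat}.

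\begin{announce}{Corollary \ref{suzuki}}
If $V\models\ZFrep$, then no non-trivial, cofinal, elementary $j:V\to V$ is definable from parameters.
\end{announce}

We argue inside $(V,j)$, which need not be well-founded. The words \emph{elementary} and \emph{definable} refer to the language without $j$ unless we say otherwise. A \emph{cardinal} is an initial ordinal, and $j[x]$ is the pointwise image of $x$.

\section{Definable Bounds}

We first collect some basic facts. Replacement suffices for transfinite recursion, so ranks and order types are available in $\ZFrep$. Parts (1) and (2) below are standard, and (3) is the observation with which Hayut's proof ends.

\begin{prop}\label{basic}
Suppose that $V\models(\ZFrep)_j$ and $j:V\to V$ is non-trivial and $\Sigma_0$-elementary.
\begin{enumerate}
\item $j(\alpha)\ge\alpha$ for all ordinals $\alpha$, and there is a least ordinal $\kappa$ moved by $j$. It is a limit ordinal above $\omega$, and $j$ fixes every set of rank below $\kappa$.
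\item If $\eta$ has cofinality $\omega$ and $j[\eta]\subseteq\eta$, then $j(\eta)=\eta$.
\item If $E$ is a set of ordinals and $j(E)\subseteq\ran(j)$, then $E$ has order type less than $\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The map $j$ is strictly increasing on the ordinals, so $j(\alpha)\ge\alpha$ by induction. It fixes $0$ and $\omega$ and commutes with the successor operation. Applying $j$ to the rank function of a transitive set containing $x$ shows that $\rank(j(x))=j(\rank(x))$.

We show by induction on rank that if $j$ fixes all ordinals up to and including $\rank(x)$, then $j(x)=x$. Any $y\in x\cup j(x)$ has rank below $\rank(x)$ and so is fixed. Hence $y\in x$ if and only if $y=j(y)\in j(x)$. As $j$ is non-trivial, all of (1) follows.

(2) Let $c:\omega\to\eta$ be cofinal. Then $j(c):\omega\to j(\eta)$ is cofinal and $j(c)(n)=j(c(n))<\eta$ for all $n$.

(3) Otherwise there is an injection $e:\kappa\to E$. By hypothesis $j(e)(\kappa)=j(\xi)$ for some $\xi$. Since $j(\xi)\in\ran(j(e))$, we have $\xi=e(\beta)$ for some $\beta<\kappa$. Then $j(e)(\kappa)=j(e)(\beta)$, although $j(e)$ is injective.
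\end{proof}

From now on $\kappa_0=\kappa=\crit(j)$, $\kappa_{n+1}=j(\kappa_n)$ and $\lambda=\sup_n\kappa_n$. In $(\ZFrep)_j$ the \emph{critical sequence} $\langle\kappa_n:n\in\omega\rangle$ is a set by Replacement, and $j(\lambda)=\lambda$ by (2). When Collection is available we use the following theorem, in the form given in \cite{ghj} and \cite[Theorem 3.2]{mat}.

\begin{theorem}[Gaifman]\label{gaifman}
A cofinal, $\Sigma_0$-elementary embedding whose domain is a model of $\ZF^-$ is fully elementary.
\end{theorem}

Suzuki \cite{suz} proved in ZF that no non-trivial elementary $j:V\to V$ is definable from parameters, and Matthews \cite[Theorem 3.4]{mat} extended this to cofinal embeddings of $\ZF^-$. In ZF it is also known that $j\rest\Ord$ is undefinable; see \cite[Theorem 35]{hkp} and \cite{schit}. Suzuki's argument needs elementarity to be expressible by one formula, which is where Collection enters. The next proof avoids this, and excludes even a definable upper bound.

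\begin{theorem}\label{growth}
Suppose that $V\models(\ZFrep)_j$ and $j:V\to V$ is non-trivial, cofinal and elementary. If $h:\Ord\to\Ord$ is definable from parameters, then $h(\alpha)<j(\alpha)$ for some $\alpha$.
\end{theorem}

\begin{proof}
Suppose that $\varphi(\cdot,\cdot,p)$ defines $h$ and that $j(\alpha)\le h(\alpha)$ for all $\alpha$. Call $q$ \emph{suitable} if $\varphi(\cdot,\cdot,q)$ defines a total function $h_q:\Ord\to\Ord$. Call an ordinal $\eta$ \emph{$B$-closed} if it has cofinality $\omega$ and $h_q[\eta]\subseteq\eta$ for every suitable $q\in B$. This is a property of $\eta$ and $B$ in the language without $j$.

By cofinality, fix $B$ with $p\in j(B)$. By Separation and Replacement,
\[
g(\alpha)=\sup\big(\{\alpha+1\}\cup\{h_q(\beta)+1:\beta\le\alpha,\ q\in B\text{ suitable}\}\big)
\]
is an ordinal for every $\alpha$. Then $\sup_n g^n(\alpha)$ is a $B$-closed ordinal above $\alpha$. We may therefore form the set $E$ of the first $\kappa$ many $B$-closed ordinals.

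By elementarity every $\eta\in j(E)$ is $j(B)$-closed. Since $p\in j(B)$, such an $\eta$ is closed under $h$, and hence under $j$. So $j(\eta)=\eta$ by Proposition \ref{basic}(2). Thus $j(E)\subseteq\ran(j)$, contradicting Proposition \ref{basic}(3).
\end{proof}

\begin{cor}\label{suzuki}
If $V\models\ZFrep$, then no non-trivial, cofinal, elementary $j:V\to V$ is definable from parameters.
\end{cor}

\begin{proof}
If $j$ is definable then $V\models(\ZFrep)_j$, and Theorem \ref{growth} applies to $h=j\rest\Ord$.
\end{proof}

\section{Sets of Small Rank}

Throughout this section $V\models\ZF^-_j$ and $j:V\to V$ is non-trivial, cofinal and elementary. Matthews uses $j\rest V_\lambda$ as a parameter from which to define $j$. We cannot do so, because $V_\lambda$ may be a proper class. Instead we cover $V_\lambda$ by sets indexed by the class
\[
\mathcal S=\{b:\rank(b)\le\kappa\},
\]
and show that $\mathcal S$ obeys a pigeonhole principle even if it is a proper class. The first lemma is known from \cite[\S6]{mat} and from Hayut's proof.

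\begin{lemma}\label{nosurj}
No set of rank below $\kappa_1$ maps onto $\kappa_1$. Each $\kappa_n$ is a cardinal, and so is $\lambda$.
\end{lemma}

\begin{proof}
Let $\rank(a)<\kappa$ and $g:a\to\kappa$. Then $j(g)$ has domain $j(a)=a$, and $j(g)(x)=j(g(x))=g(x)$ for $x\in a$. So $j(g)$ is not onto $\kappa_1$, and hence $g$ is not onto $\kappa$. Thus no set of rank below $\kappa$ maps onto $\kappa$, and in particular $\kappa$ is a cardinal. The lemma follows by elementarity and induction on $n$.
\end{proof}

\begin{lemma}\label{pigeon}
Let $\Phi$ be a formula, which may contain $j$ and parameters. Suppose that for every ordinal $\alpha$ there is $b\in\mathcal S$ with $\Phi(\alpha,b)$. Then there is one $b\in\mathcal S$ such that $\Phi(\alpha,b)$ holds for unboundedly many $\alpha$.
\end{lemma}

\begin{proof}
Otherwise $\rho(b)=\sup\{\alpha+1:\Phi(\alpha,b)\}$ is an ordinal for every $b\in\mathcal S$. By hypothesis the range of $\rho$ is unbounded, so we may let $E$ be the set of its first $\kappa_1$ many elements. Collection and Separation give a set $T\subseteq\mathcal S$ with $\rho[T]=E$. Then $T$ maps onto $\kappa_1$ and $\rank(T)\le\kappa+1<\kappa_1$, contradicting Lemma \ref{nosurj}.
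\end{proof}

Write $j^n$ for the $n$-fold composite of $j$, which is defined uniformly in $n\in\omega$ by recursion. For $b\in\mathcal S$, Replacement gives the set
\[
Z_b=\bigcup_{n\in\omega}j^n(b).
\]

\begin{lemma}\label{cover}
If $X$ is a set whose elements all have rank below $\lambda$, then $X\subseteq Z_b$ for some $b\in\mathcal S$.
\end{lemma}

\begin{proof}
Note that $\mathcal S$ is closed under set-sized unions, and that $b\subseteq b'$ implies $j^n(b)\subseteq j^n(b')$. We show by induction on $n$ that every $x$ of rank below $\kappa_n$ lies in $j^n(b)$ for some $b\in\mathcal S$.

For $n=0$ take $b=\{x\}$. Now let $\rank(x)<\kappa_{n+1}$. By cofinality, fix $z$ with $x\in j(z)$, and put $y=\{u\in z:\rank(u)<\kappa_n\}$. By elementarity $x\in j(y)$. The induction hypothesis and Collection give a set $T\subseteq\mathcal S$ such that every $u\in y$ lies in $j^n(b')$ for some $b'\in T$. For $b=\bigcup T$ we have $y\subseteq j^n(b)$, and so $x\in j(y)\subseteq j^{n+1}(b)$.

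Thus every $x\in X$ lies in some $Z_b$. Collect such $b$ into a subset of $\mathcal S$ and take its union.
\end{proof}

\section{Non-existence under Well-Ordered Choice}

The proof of the main theorem has two parts. We first show that if there were too few cardinals above $\lambda$, then $j\rest\Ord$ would have a bound definable from a single set $j\rest Z_b$. The coding used for this develops the one in the proof of \cite[Theorem 5.4]{mat}. With $\lambda^+$ in hand, we then use stationary sets.

\begin{theorem}\label{cardinals}
Suppose that $V\models\ZF^-_j$ and $j:V\to V$ is non-trivial, cofinal and $\Sigma_0$-elementary. Then $j$ moves a cardinal above $\lambda$, and $\lambda^{+\xi}$ exists for every $\xi\le\lambda$.
\end{theorem}

\begin{proof}
By Theorem \ref{gaifman}, $j$ is elementary. Assume towards a contradiction that $j$ fixes every cardinal $\beta\ge\lambda$.

By a \emph{relation} we mean a set of ordered pairs of ordinals. The \emph{height} of a relation $x$ is the least $\beta$ with $x\subseteq\beta\times\beta$, and $x|\gamma$ denotes $x\cap(\gamma\times\gamma)$. If the height $\beta$ of $x$ is a cardinal and $\beta\ge\lambda$, then
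\begin{equation}\label{continuous}
j(x)=\bigcup_{\gamma<\beta}j(x|\gamma).
\end{equation}
Indeed, $j(x)\subseteq\beta\times\beta$ by our assumption, $\beta$ is a limit ordinal, and $j(x|\gamma)=j(x)|j(\gamma)\supseteq j(x)|\gamma$.

Say that $(R,S)$ \emph{codes} $x$ if there is a bijection $e:\mu\to\beta$ between ordinals such that $S\subseteq\mu\times\mu$ and
\[
R=\{\langle\xi,\eta\rangle\in\mu\times\mu:e(\xi)\le e(\eta)\},\qquad
x=\{\langle e(\xi),e(\eta)\rangle:\langle\xi,\eta\rangle\in S\}.
\]
Since $R$ determines $e$, a pair codes at most one relation. If $(R,S)$ codes $x$, then $(j(R),j(S))$ codes $j(x)$. If the height of $x$ is not a cardinal, then $x$ is coded by two relations of smaller height.

Let $i$ be a set function. An \emph{$i$-computation} is a function $k$ on a set of relations such that, whenever $x\in\dom(k)$ has height $\beta$:
\begin{enumerate}
\item[(a)] if $\beta<\lambda$, then $x\in\dom(i)$ and $k(x)=i(x)$;
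\item[(b)] if $\beta\ge\lambda$ is a cardinal, then $x|\gamma\in\dom(k)$ for all $\gamma<\beta$, and $k(x)=\bigcup_{\gamma<\beta}k(x|\gamma)$;
\item[(c)] if $\beta\ge\lambda$ is not a cardinal, then there are $R,S\in\dom(k)$ of height below $\beta$ such that $(R,S)$ codes $x$ and $(k(R),k(S))$ codes $k(x)$.
\end{enumerate}
This definition has parameters $i$ and $\lambda$ and does not mention $j$. For $b\in\mathcal S$ let $i_b$ be the set $j\rest Z_b$.

\begin{claim}\label{sound}
Every $i_b$-computation agrees with $j$ on its domain.
\end{claim}

This is proved by induction on height. Case (a) is immediate, case (b) follows from \eqref{continuous}, and in case (c) the pair $(k(R),k(S))=(j(R),j(S))$ codes both $k(x)$ and $j(x)$.

\begin{claim}\label{complete}
Every relation is in the domain of an $i_b$-computation for some $b\in\mathcal S$.
\end{claim}

Call a set $d$ of relations \emph{full} if the following holds for each $x\in d$ of height $\beta\ge\lambda$: if $\beta$ is a cardinal, then $x|\gamma\in d$ for all $\gamma<\beta$, and otherwise $x$ is coded by two members of $d$ of height below $\beta$. A union of full sets is full.

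Every relation $x$ belongs to a full set, by induction on its height $\beta$. If $\beta<\lambda$, take $\{x\}$. If $\beta\ge\lambda$ is a cardinal, Collection gives a set of full sets whose union contains $x|\gamma$ for every $\gamma<\beta$, and we add $x$ to this union. Otherwise take a code $(R,S)$ of smaller height, and add $x$ to the union of a full set containing $R$ and one containing $S$.

Now let $d$ be full. Its members of height below $\lambda$ have rank below $\lambda$, so by Lemma \ref{cover} they all lie in one $Z_b$. Then $j\rest d$ is an $i_b$-computation, by \eqref{continuous} and the preservation of codes. This proves the claim.

\medskip
Say that $b$ \emph{reaches} $\alpha$ if $\alpha\times\alpha$ is in the domain of an $i_b$-computation. By Claim \ref{complete} and Lemma \ref{pigeon}, we can fix $b\in\mathcal S$ which reaches unboundedly many ordinals. Given $\alpha$, let $\alpha'\ge\alpha$ be the least ordinal which $b$ reaches, and let $h(\alpha)$ be the height of $k(\alpha'\times\alpha')$, for any $i_b$-computation $k$ defined there. By Claim \ref{sound} this does not depend on $k$, and
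\[
h(\alpha)=j(\alpha')\ge j(\alpha).
\]
But $h$ is definable from the sets $i_b$ and $\lambda$, contradicting Theorem \ref{growth}. So $j$ moves a cardinal above $\lambda$.

Finally, let $\xi\mapsto\lambda^{+\xi}$ be the increasing enumeration of the cardinals from $\lambda$ onwards, and let $I$ be its domain, an initial segment of the ordinals. Since $j(\lambda)=\lambda$, for $\xi\in I$ we have $j(\xi)\in I$ and $j(\lambda^{+\xi})=\lambda^{+j(\xi)}$. A moved cardinal must therefore have index at least $\kappa$. So $\kappa\in I$, and then $\kappa_n\in I$ for every $n$. By Replacement $\sup_{\xi<\lambda}\lambda^{+\xi}$ exists, and it is $\lambda^{+\lambda}$.
\end{proof}

The second part is a variant of Woodin's proof of the Kunen inconsistency \cite[Theorem 23.12]{kan}, which was carried out in $\ZFC^-_j$ in \cite[Theorem 5.2]{mat}. We give the details in order to keep track of the choice used.

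\begin{theorem}\label{main}
There is no non-trivial, cofinal, $\Sigma_0$-elementary $j:V\to V$ with $V\models\ZF^-_j+\AC_{\WO}$. More precisely, over $\ZF^-_j$ any such embedding refutes $\AC_{\lambda^+}$.
\end{theorem}

\begin{proof}
By Theorems \ref{gaifman} and \ref{cardinals}, $j$ is elementary and $\delta=\lambda^+$ exists. Clearly $j(\delta)=\delta$. Assume $\AC_\delta$. We can then choose from any uniformly definable $\delta$-sequence of non-empty classes, by first using Collection to find a set which meets them all.

Choose surjections $\lambda\to\alpha$ for $0<\alpha<\delta$. If $\delta$ were singular, these would combine into a surjection $\lambda\times\lambda\to\delta$, which is impossible by G\"odel pairing. So $\delta$ is regular. The usual closure arguments, which use neither Power Set nor choice, now show that the diagonal intersection of a $\delta$-sequence of clubs is club, that
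\[
C=\{\alpha<\delta:j[\alpha]\subseteq\alpha\}
\]
is club, and that $S=\{\alpha<\delta:\operatorname{cf}(\alpha)=\omega\}$ is stationary. Note that $j(S)=S$.

Choose $c:S\times\omega\to\delta$ such that $c(\alpha,\cdot)$ maps $\omega$ cofinally into $\alpha$ for each $\alpha\in S$. Put
\[
S_\xi=\{\alpha\in S:\exists n\ c(\alpha,n)=\xi\},\qquad E=\{\xi<\delta:S_\xi\text{ is stationary}\}.
\]
We claim that $E$ is unbounded in $\delta$. Suppose that $E\subseteq\gamma<\delta$. Choose clubs $C_\xi$ for $\xi<\delta$, with $C_\xi\cap S_\xi=\emptyset$ whenever $\xi\ge\gamma$. Take $\alpha\in S$ above $\gamma$ in their diagonal intersection, and $n$ such that $\xi=c(\alpha,n)\ge\gamma$. As $\xi<\alpha$, we get $\alpha\in C_\xi\cap S_\xi$, a contradiction. So $E$ is unbounded and has order type $\delta$.

Now let $\xi\in j(E)$. By elementarity $\{\alpha\in S:\exists n\ j(c)(\alpha,n)=\xi\}$ is stationary, so it contains some $\alpha\in C$. By Proposition \ref{basic}(2), $j(\alpha)=\alpha$. Hence for some $n$,
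\[
\xi=j(c)(j(\alpha),j(n))=j(c(\alpha,n)).
\]
Thus $j(E)\subseteq\ran(j)$, contradicting Proposition \ref{basic}(3).
\end{proof}

Theorem \ref{cardinals} stops at $\lambda^{+\lambda}$ because \eqref{continuous} is only guaranteed at cardinals which $j$ fixes.

\begin{question}
Does $\ZF^-_j$, with $j$ non-trivial, cofinal and elementary, prove that there is no largest cardinal?
\end{question}

\section{Removing the Collection Scheme}

Without Collection, successor cardinals can be singular and Gaifman's theorem can fail, even under $\WO$ \cite{ghj}. So the preceding argument is not available. We start instead from Zapletal's proof of Kunen's theorem \cite{zap}, which supplies the function $\chi$ below. That proof uses a scale of length $\lambda^+$ from pcf theory. We replace the scale by a shortest sequence of bounded sets with unbounded union. We claim no novelty for this change as a proof in ZFC. Its value here is that, for cofinal $j$, it works in the following weak theory.

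\begin{defn}
$\mathrm B_j$ consists of Extensionality, Empty Set, Pairing, Union, the existence of $\omega$ and of Cartesian products, the Foundation Scheme for formulae without $j$, and Separation for bounded formulae which may contain a predicate for the graph of $j$. A set is \emph{enumerable} if it is the range of a function whose domain is an ordinal.
\end{defn}

For a set $A$ of ordered pairs, write $A_\xi=\{f:\langle\xi,f\rangle\in A\}$.

\begin{theorem}\label{weak}
Suppose that $V\models\mathrm B_j$, that $j:V\to V$ is cofinal and $\Sigma_0$-elementary with a critical point, and that the critical sequence is a set. Then there is a set $D$ of functions from $\lambda$ to $\lambda$ which is not enumerable. Moreover, there is no ordinal $\theta$ and set $A\subseteq\theta\times D$ such that $\ran(A)=D$ and every $A_\xi$ is enumerable.
\end{theorem}

\begin{proof}
First, $j$ preserves $\Sigma_1$ formulae in both directions. For if $\psi$ is bounded and $\psi(j(a),y)$ holds, take $z$ with $y\in j(z)$. Then $\exists y\in j(z)\,\psi(j(a),y)$, so $\exists y\in z\,\psi(a,y)$. The other direction is immediate.

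As before, $\kappa$ is a limit ordinal above $\omega$ and $j(\xi)\ge\xi$ for all $\xi$; the latter needs only bounded Separation and Foundation. Let $s$ be the critical sequence. Then $j(s)(n)=\kappa_{n+1}$, so $j(\lambda)=\lambda$.

The ordinal $\kappa$ is regular. Indeed, if $\gamma<\kappa$ and $f:\gamma\to\kappa$ were cofinal, then $j(f)=f$ would be cofinal in $\kappa_1$. Regularity is $\Pi_1$, so by induction every $\kappa_n$ is regular.

Let $P$ be the class of functions $f:\lambda\to\lambda$ such that $f(\kappa_n)<\kappa_n$ for all sufficiently large $n$. For $f,g\in P$, write $f<^*g$ if $f(\kappa_n)<g(\kappa_n)$ for all sufficiently large $n$. This is a strict partial order. Both $P$ and $<^*$ have bounded definitions from $s$, $\lambda$ and $\omega$, and neither changes when $s$ is replaced by its shift $j(s)$. Consequently,
\begin{equation}\label{transfer}
j\text{ preserves, in both directions, the $\Sigma_1$ and $\Pi_1$ formulae of the language }\{\in,P,<^*\}.
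\end{equation}

For $\mu<\lambda$, let $\chi(\mu)$ be the least $\nu\le\mu$ with $j[\lambda]\cap\mu\subseteq\nu$. Bounded Separation from $\lambda\times\lambda$ shows that $j\rest\lambda$ and $\chi$ are sets. Since $\kappa_{n+1}$ is regular, $j[\lambda]\cap\kappa_{n+1}=j[\kappa_n]$ is bounded in $\kappa_{n+1}$. So $\chi\in P$. If $g\in P$, then for all large $n$ we have $j(g)(\kappa_{n+1})=j(g(\kappa_n))\in j[\kappa_n]$. Therefore
\begin{equation}\label{chi}
j(g)<^*\chi\quad\text{for every }g\in P.
\end{equation}

By cofinality take $x$ with $\chi\in j(x)$, and let $D=x\cap P$. By \eqref{transfer}, $\chi\in j(D)\subseteq P$. Given $g\in P$, \eqref{chi} says that $j(g)$ lies below a member of $j(D)$, so $g$ lies below a member of $D$. Thus $D$ is cofinal in $(P,<^*)$. This is a $\Pi_1$ statement about $D$, so $j(D)$ is cofinal in $(P,<^*)$ as well.

Call a set $X\subseteq P$ \emph{bounded} if there is $g\in P$ with $f<^*g$ for all $f\in X$. Such a $g$ can always be found in $D$, and also in $j(D)$. Sets with at most one element are bounded, and the union of two bounded sets is bounded by the pointwise maximum of their bounds. The set $D$ is not bounded, because it is cofinal.

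Call a set $A\subseteq\theta\times P$ \emph{$\theta$-bad} if every $A_\xi$ is bounded but $\ran(A)$ is not.

\begin{claim}
There is no $\theta$-bad set for any ordinal $\theta$.
\end{claim}

Let $\psi(A,\theta,Y)$ be the definition of $\theta$-badness with all bounds required to lie in $Y$. It is a bounded formula of $\{\in,P,<^*\}$. Both for $Y=D$ and for $Y=j(D)$, it holds exactly when $A$ is $\theta$-bad.

Suppose that the claim fails. By the Foundation Scheme, let $\theta$ be least such that some $A$ is $\theta$-bad. Applying \eqref{transfer} to
\[
\psi(A,\theta,D)\qquad\text{and}\qquad\forall A'\,\forall\xi<\theta\ \neg\psi(A',\xi,D),
\]
we see that $j(A)$ is $j(\theta)$-bad and that there is no $\xi$-bad set for $\xi<j(\theta)$. Hence $j(\theta)=\theta$.

Let $\langle\xi,f\rangle\in j(A)$, so that $\xi<\theta$. By the minimality of $\theta$, the set $\bigcup_{\eta<\xi}A_\eta$ is bounded. So is $A_\xi$, and thus one $g\in P$ bounds $A_\eta$ for all $\eta\le\xi$. Then $j(g)$ bounds $j(A)_\eta$ for all $\eta\le j(\xi)$, and in particular for $\eta=\xi$. By \eqref{chi},
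\[
f<^*j(g)<^*\chi.
\]
So $\chi$ bounds $\ran(j(A))$, although $j(A)$ is $\theta$-bad. This proves the claim.

\medskip
Applied to functions from ordinals into $P$, the claim shows that every enumerable subset of $P$ is bounded. Applied once more, it shows that $\ran(A)$ is bounded whenever $A\subseteq\theta\times P$ and every $A_\xi$ is enumerable. As $D$ is not bounded, the theorem follows.
\end{proof}

\begin{cor}\label{nocollection}
There is no non-trivial, cofinal, $\Sigma_0$-elementary $j:V\to V$ with $V\models(\ZFrep)_j+\WO$. This remains true if $\WO$ is weakened to the assertion that every set is the union of an ordinal-indexed sequence of well-orderable sets.
\end{cor}

\begin{proof}
The theory $(\ZFrep)_j$ includes $\mathrm B_j$ and proves that well-orderable sets are enumerable. By Proposition \ref{basic} and Replacement, $j$ has a critical point and its critical sequence is a set. Now apply Theorem \ref{weak}.
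\end{proof}

\begin{remark}
If $\mathrm I_3$ is consistent, the hypothesis on the critical sequence cannot be omitted from Theorem \ref{weak}. An $\mathrm I_3$ embedding $j:V_\lambda\to V_\lambda$ is cofinal, and $(V_\lambda,j)\models\mathrm B_j+\ZFC$.
\end{remark}

One can formulate ZFC without Power Set with either Collection or Replacement, and with either $\WO$ or $\AC$. Hayut's theorem treats one of these four theories, and Theorem \ref{main} and Corollary \ref{nocollection} treat two more. We leave the last one open.

\begin{question}
Is $(\ZFrep)_j+\AC$ consistent with $j$ being non-trivial, cofinal and $\Sigma_0$-elementary?
\end{question}

\section{Models with Cofinal Embeddings}\label{models}

We end with two limits on how far Theorems \ref{cardinals} and \ref{main} can be improved. Both start from the following construction. Recall that $\mathrm I_0$ holds at $\lambda$ if there is an elementary embedding of $L(V_{\lambda+1})$ into itself with critical point below $\lambda$.

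\begin{theorem}[Schlutzenberg \cite{sch}, Jeon \cite{jeon}]\label{jeonmodel}
Assume ZFC and that $\mathrm I_0$ holds at $\lambda$. There is an inner model $N\models\ZF+\mathrm{DC}_\lambda$ in which the following hold.
\begin{enumerate}
\item There is an elementary $k:V_{\lambda+2}\to V_{\lambda+2}$ whose critical sequence has supremum $\lambda$.
\item Let $H$ be the union of all transitive sets which are images of members of $V_{\lambda+2}$. Then $k$ induces a cofinal elementary $j:H\to H$, with the same critical sequence, such that $H\models\ZF^-_j$.
\end{enumerate}
\end{theorem}

\begin{cor}
In this model $H$, the least ordinal $\delta$ for which $\AC_\delta$ fails is $\lambda^+$.
\end{cor}

\begin{proof}
Let $\langle X_\xi:\xi<\lambda\rangle\in H$ be a sequence of non-empty sets. By $\mathrm{DC}_\lambda$ it has a choice function in $N$. This function is a subset of $\lambda\times\bigcup_\xi X_\xi\in H$, and in $N$ the set $H$ contains all subsets of its members \cite[\S2.2]{jeon}. So $H\models\AC_\lambda$, and by reindexing $H$ satisfies $\AC_\xi$ for all $\xi<\lambda^+$. The failure at $\lambda^+$ is Theorem \ref{main}.
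\end{proof}

Although a cofinal embedding produces cardinals, it need not produce power sets. In particular, Matthews's hypothesis that $V_{\crit(j)}$ is a set does not follow from the hypotheses of Theorem \ref{cardinals}. The proof uses Zarach's union construction \cite{zar}, with which Gitman and Matthews \cite[Theorem 6.4]{gm} obtained the corresponding result for non-cofinal embeddings of $\ZFC^-$. We check that it works without choice and preserves cofinality.

\begin{prop}
Assume $\ZFC+\mathrm I_0$. There is a transitive model of $\ZF^-_j$, with $j$ non-trivial, cofinal and elementary, in which $\mathcal P(\omega)$ is a proper class.
\end{prop}

\begin{proof}
Let $(M,j)$ be the transitive collapse of a countable elementary substructure of the model $(H,j)$ of Theorem \ref{jeonmodel}. We use the standard facts that set forcing over such a structure satisfies the forcing theorem and preserves $\ZF^-$, in the language with predicates for $M$ and $j$ (see \cite{hks}).

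Let $g$ be generic over $M$ for $\Add(\omega,\nu)$, where $\nu\le\omega$. Since $j$ fixes this forcing and each of its conditions, $j_g(\tau^g)=j(\tau)^g$ defines an elementary embedding of $M[g]$ into itself which extends $j$. It is definable over $(M[g],M,j)$ from $g$, so $M[g]\models\ZF^-_{j_g}$. It is cofinal: any name $\tau$ lies in $j(b)$ for some set $b$ of names, and then $\tau^g\in j_g(\{\sigma^g:\sigma\in b\})$. Any lift of $j$ to a larger extension fixes $g$, which has rank at most $\omega$, and so agrees with $j_g$ on $M[g]$.

For $c=\langle c_n:n\in\omega\rangle$ generic for $\Add(\omega,\omega)$, let $W(M,c)$ be $\bigcup_nM[c\rest n]$, equipped with the union of the lifted embeddings. This structure is uniformly definable over $(M[c],M,j)$ from $c$, and it is unchanged if finitely many bits of $c$ are altered. Any generic can be so altered as to extend any given condition. By the forcing theorem it follows that:
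\begin{quote}
$(\dagger)$\quad For each formula $\varphi$ of $\{\in,j\}$, the class $\{a\in M:W(M,c)\models\varphi(a)\}$ is independent of $c$ and is definable over $(M,j)$.
\end{quote}

Fix $c$, and put $W=W(M,c)$ and $M_m=M[c\rest m]$. Then $W=W(M_m,\langle c_{m+n}:n\in\omega\rangle)$ for each $m$, and $(\dagger)$ holds equally over $M_m$ with its lifted embedding. Taking $m$ large enough that $M_m$ contains the parameters gives Separation in $W$, for formulae with $j$.

For Collection, let $d$ be $\Add(\omega,\omega)$-generic over $M[c]$ and put $W'=W(M[c],d)$. For each $m$ we have $M[c]=M_m[r]$ for a single Cohen real $r$, and so $W'=W(M_m,\langle r,d_0,d_1,\dots\rangle)$. By $(\dagger)$ over each $M_m$, we get $W\prec W'$ in the language with $j$. Suppose that $W\models\forall x\in a\,\exists y\,\varphi(x,y)$. Collection in $(M[c],M,j)$ gives a set $b\in M[c]$ which contains, for each $x\in a$, some $y\in W$ with $W\models\varphi(x,y)$. Then $b\in W'$ and $W'\models\forall x\in a\,\exists y\in b\,\varphi(x,y)$. By elementarity $W$ also has such a set.

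Replacement follows, and the other axioms are immediate, so $W\models\ZF^-_j$. Its embedding is non-trivial, cofinal and $\Sigma_0$-elementary because each lift is, and it is therefore elementary by Theorem \ref{gaifman}. Finally, every set in $W$ lies in some transitive $M_m$, and $c_m\notin M_m$. So no set in $W$ contains all of the reals of $W$.
\end{proof}

\end{document}
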